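# Optimal temperature schedules for the encapsulation of phosphorus donor arrays in silicon

Claude

*Autonomous unpublished manuscript*

The compromise between dopant segregation and crystal quality in the overgrowth of Si:P is solved exactly, using first-order segregation kinetics and an additive rule for the limiting epitaxial thickness. When the limiting thickness has the larger activation energy, as published values indicate, the unique optimum is a continuous temperature ramp. At fixed growth damage, the mean donor displacement of every locking-layer process diverges with the segregation length of the cap, whereas a ramp keeps it bounded. With the parameters of a leading published process, explicit ramps reduce the fraction of donors displaced by over 5 nm by factors of about 50 to 110, without an additional anneal. These results are derived within the stated model and have not been tested experimentally.

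---

Donor-based quantum computers require large numbers of phosphorus atoms at prescribed positions in silicon.<sup>1</sup> Individual donors can be placed by scanning tunneling microscopy (STM),<sup>2</sup> but their couplings are sensitive to small displacements.<sup>3</sup> As an array grows, the few donors that move furthest during encapsulation therefore become increasingly important.

Oberbeck *et al.*<sup>4</sup> obtained a fully active P δ-layer about 5 nm wide by overgrowth at 250 °C, and raised the question of how best to balance segregation against epitaxial quality. Room-temperature growth reduces the segregation length to a few tenths of a nanometer,<sup>5</sup> but remains epitaxial for only 1–3 nm.<sup>6</sup> The established solution is a thin, cold locking layer followed by a rapid anneal and a warm cap.<sup>7,8</sup> In this way Wang *et al.*<sup>8</sup> confined 95% of the P to a 1 nm layer. However, the donors that escape the locking layer travel several nanometers into the cap.

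Stepped temperature programs have also been developed empirically for arsenic,<sup>9</sup> and optimal control has been applied to the annealing of implanted boron.<sup>10</sup> To our knowledge the optimal encapsulation schedule has not been determined.

In this Letter we derive that schedule for an array of any size. We show that its advantage over locking layers can be arbitrarily large, bound the effect of diffusion during an anneal, and compare explicit ramps with the process of Ref. 8.

We use the first-order segregation model.<sup>5,8,11</sup> While the film grows from thickness $x$ to $x+dx$, a surface donor is buried with probability $\lambda(x)\,dx$, where $1/\lambda$ is the segregation length at the current temperature. A *schedule* is a function $\lambda(x)$ lying between the value $\lambda_c>0$ for the warm cap and the value $\lambda_0$ for the coldest available growth. The cap is taken to be thick. Without diffusion, the burial height $Y$ exceeds $x$ with probability

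$$S(x)=\exp\Big[-\int_0^x\lambda(y)\,dy\Big]. \tag{1}$$

For $N$ independent donors the expected largest displacement is

$$W_N=\int_0^\infty\phi(S(x))\,dx,\qquad \phi(s)=1-(1-s)^N . \tag{2}$$

In particular $W_1$ is the mean displacement.

At constant temperature, epitaxy breaks down at a limiting thickness<sup>6</sup> $h(\lambda)$. For varying temperature we assume that it breaks down when $\int dx/h$ reaches 1. This is the usual additivity rule.<sup>12</sup> By separation of variables, it is exact if breakdown occurs at a fixed value of a roughness or defect density $R$ obeying $dR/dx=f(T)g(R)$. Subtracting the contribution of growth at the cap temperature, which is common to all schedules, we define the *damage*

$$Q=\int_0^\infty c(\lambda(x))\,dx,\qquad c(\lambda)=\frac1{h(\lambda)}-\frac1{h(\lambda_c)}\ge0 . \tag{3}$$

The Arrhenius laws $\lambda\propto e^{E_s/k_BT}$ and $h\propto e^{-E_h/k_BT}$ give

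$$c(\lambda)=\kappa(\lambda^\gamma-\lambda_c^\gamma),\qquad \gamma=E_h/E_s , \tag{4}$$

with $\kappa$ a constant. Our first result holds for any continuous $c$.

**Theorem 1.** *Fix $\alpha>0$. For $0<s\le1$ let $\lambda_*(s)$ be the smallest minimizer of $[\phi(s)+\alpha c(\lambda)]/\lambda$ on $[\lambda_c,\lambda_0]$. The schedule that takes the value $\lambda_*(s)$ at thickness*

$$x(s)=\int_s^1\frac{du}{u\,\lambda_*(u)} \tag{5}$$

*has the least $W_N$ among all schedules of equal or smaller damage.*

*Proof.* For every schedule, $S$ falls strictly from 1 to 0 and $dx=-dS/(\lambda S)$. Using $s=S$ as the variable of integration gives

$$W_N+\alpha Q=\int_0^1\frac{\phi(s)+\alpha c(\lambda)}{\lambda}\,\frac{ds}{s}. \tag{6}$$

Schedule (5) has $S(x(s))=s$, so it minimizes the integrand at every $s$. Its values $W_*$ and $Q_*$ are finite, since the choice $\lambda=\lambda_c$ makes Eq. (6) at most $N/\lambda_c$. Any schedule with $Q\le Q_*$ therefore has $W_N\ge W_*+\alpha(Q_*-Q)\ge W_*$. ∎

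Under Eq. (4), the $\lambda$-derivative of the integrand has the sign of

$$\alpha\kappa[(\gamma-1)\lambda^\gamma+\lambda_c^\gamma]-\phi(s).$$

If $\gamma\le1$, this expression is nonincreasing in $\lambda$ and the minimum lies at an endpoint. The cold endpoint is preferred when $\phi(s)$ exceeds a threshold, so the locking layer is optimal. If $\gamma>1$, the expression is strictly increasing and the unique minimizer is

$$\lambda_*(s)^\gamma=\frac{\phi(s)/\alpha\kappa-\lambda_c^\gamma}{\gamma-1}, \tag{7}$$

with the right side clipped to $[\lambda_c^\gamma,\lambda_0^\gamma]$.

In this second case $\lambda_*=\lambda_c$ for small $s$, so $Q_*=\int_0^1c(\lambda_*)\,ds/(s\lambda_*)$ is continuous in $\alpha$. It vanishes for large $\alpha$. It diverges as $\alpha\to0$, because then $\lambda_*\to\lambda_0$ for every $s$. Every positive damage allowance thus corresponds to some $\alpha$, and equality in the proof forces Eq. (7) almost everywhere. The optimum is continuous and nonconstant, so **no stepped process is optimal when $\gamma>1$**.

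Equation (7) also shows how the process should depend on array size. For a single donor, $\lambda^\gamma$ falls linearly with the surface population. For a large array, $\phi\approx1$ until $S$ is of order $1/N$. The optimum then has a nearly constant temperature until about one donor is left on the surface, and warms smoothly afterwards.

The advantage over stepped processes grows as the cap is made warmer. To quantify this, let $\gamma>1$, remove the limit on cooling, and put

$$p=\frac1{\gamma-1},\qquad q=\frac{\gamma}{\gamma-1},\qquad \ell=(\kappa/Q)^p .$$

Let $m_k$ be the infimum of $W_1$ over schedules with damage at most $Q$ and at most $k$ constant-temperature layers beneath the cap. Thus $m_0=1/\lambda_c$ describes single-temperature growth as in Ref. 4, and $m_1$ describes a locking layer whose temperature and thickness are both optimized.

**Theorem 2.** *As $\lambda_c\to0$ at fixed $\kappa$, $\gamma$ and $Q$, every $m_k$ diverges, with*

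$$m_{k+1}=(1+o(1))\,\ell\,[\ln(m_k/\ell)]^p . \tag{8}$$

*In contrast, for every $\lambda_c$ the ramp $\lambda(x)=\max\{\lambda_c,\gamma/(x+x_*)\}$, with $x_*=(\gamma-1)q^q\ell$, has damage at most $Q$ and*

$$W_1\le q^q\ell . \tag{9}$$

*For $\lambda_c=0$ no schedule improves on Eq. (9).*

*Proof.* The damage of the ramp is at most $\kappa\gamma^\gamma x_*^{1-\gamma}/(\gamma-1)=Q$. It has $S\le(1+x/x_*)^{-\gamma}$, which integrates to Eq. (9). Conversely, when $\lambda_c=0$, any schedule with finite $W_1$ has $S\to0$, and Hölder's inequality gives

$$q=\int_0^\infty S^{1/q}\lambda\,dx\le W_1^{1/q}(Q/\kappa)^{1/\gamma}.$$

Hence $W_1\ge q^q\ell$.

For Eq. (8), choose units with $\ell=1$, so that the constraint is $\int(\lambda^\gamma-\lambda_c^\gamma)\,dx\le1$. Write $M=m_k\le1/\lambda_c$ and assume inductively that $M\to\infty$.

For the upper bound, fix $0<b<1$ and put $t=b^p$. Take an admissible $k$-layer schedule $\mu(x)$ with mean at most $2M$. The stretched schedule $\max\{\lambda_c,t\mu(tx)\}$ has mean at most $2M/t$ and uses at most $t^{\gamma-1}=b$ of the allowance. Precede it by a layer with $\lambda_1=[(1-b)/\ln M]^p$ and thickness $(\ln M)/\lambda_1$. This layer has $\lambda_1>\lambda_c$ for small $\lambda_c$, uses at most $1-b$, and transmits a fraction $1/M$ of the donors. Therefore

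$$m_{k+1}\le\Big(\frac{\ln M}{1-b}\Big)^p+\frac2t .$$

Since $b$ is arbitrary, the upper bound follows.

For the lower bound it now suffices to consider $(k+1)$-layer schedules with $W_1\le2(\ln M)^p$. Let the first layer have $\lambda=\lambda_1$ and thickness $L/\lambda_1$. The rest is an admissible $k$-layer schedule, so

$$W_1\ge\frac{1-e^{-L}}{\lambda_1}+e^{-L}M . \tag{10}$$

The second term forces $L\ge(1-o(1))\ln M$. The first then gives $1/\lambda_1\le3(\ln M)^p$, so $\lambda_c/\lambda_1\to0$. The damage of the first layer obeys $\lambda_1^{\gamma-1}L\,[1-(\lambda_c/\lambda_1)^\gamma]\le1$, which yields $1/\lambda_1\ge(1-o(1))L^p$. Substitution in Eq. (10) proves Eq. (8) and completes the induction. ∎

Practical processes also include a rapid anneal, which we model as in Ref. 8. During an anneal at thickness $x_a$, buried donors diffuse with variance $\sigma^2=2Dt_a$, where $D$ is the diffusivity and $t_a$ the duration. They do not enter the substrate. Those reaching the surface stay there and segregate when growth resumes. Let $Z$ be the final height and $P(x)=\Pr(Z>x)$, which replaces $S$ in Eq. (2).

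**Theorem 3.** *An anneal never decreases $W_N$. Wherever it is placed,*

$$P(x)\le K\,S(x),\qquad K=2e^{\lambda_0^2\sigma^2/2}\,\Phi(\lambda_0\sigma), \tag{11}$$

*where $\Phi$ is the standard normal distribution function. For $x\ge x_a$ we also have $P(x)\ge S(x)$.*

*Proof.* A donor buried at $Y<x_a$ follows the path $|Y+B|$, with $B$ a Brownian motion, until it reaches $x_a$ or the anneal ends. This stopped path is a submartingale, and later growth can only raise the donor. Donors with $Y\ge x_a$ are unaffected. Thus $\mathrm E[Z\,|\,Y]\ge Y$, and Jensen's inequality for the maximum of $N$ heights gives the first claim.

Let $U$ be the maximum of $B$ during the anneal. By the reflection principle, $U$ is distributed as the modulus of a centered Gaussian of variance $\sigma^2$, so $\mathrm E\,e^{\lambda_0U}=K$. For $x\le x_a$, a donor ends above $x$ only if $Y>x$ or $Y+B$ reaches $\pm x$. By the symmetry of $B$,

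$$P(x)\le\Pr(Y+U\ge x)+\Pr(U-Y\ge x).$$

Condition each term on $U=u$. If $u\le x$, their sum is $S(x-u)\le e^{\lambda_0u}S(x)$. If $u>x$, it is

$$2-S(u-x)\le2-e^{-\lambda_0(u-x)}\le e^{\lambda_0(u-x)}\le e^{\lambda_0u}S(x).$$

Averaging gives Eq. (11) for $x\le x_a$. For $x\ge x_a$, both bounds follow from $P(x)=P(x_a)S(x)/S(x_a)$ and $P(x_a)\ge S(x_a)$. ∎

The lower bounds of Theorems 1 and 2 therefore also hold for annealed films, with $Q$ the total damage. For the ramp of Theorem 2 we may take $\lambda_0=\gamma/x_*$ when $\lambda_c$ is small, so its mean displacement remains bounded after an anneal.

We now compare with sample LL-R2-RTA, the best-confined sample of Ref. 8. It has a room-temperature locking layer of $d=11$ monolayers (1 ML = 0.1358 nm), a 14 s anneal at 384 °C, and a cap grown at 274 °C. The fitted incorporation probabilities per monolayer are 0.29 in the locking layer and 0.046 in the cap, and $D=1.3\times10^{-17}$ cm²/s. In monolayer units,

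$$\lambda_0=-\ln0.71=0.3425,\qquad \lambda_c=-\ln0.954=0.0471,\qquad \sigma=1.405,\qquad K<1.54 .$$

An Arrhenius interpolation between the two growth conditions gives $E_s\approx0.11$ eV. The value $E_h\approx0.4$ eV of Ref. 6 then suggests $\gamma\approx3.6$. This estimate combines data taken at different growth rates, so we give designs that need only $\gamma\ge2$ or $\gamma\ge3$.

For simplicity we use a ramp of the shape found in Theorem 2, which requires neither knowledge of $N$ nor cooling below room temperature $T_0$:

$$\lambda(x)=\max\Big\{\lambda_c,\frac{\lambda_0}{1+x/x_0}\Big\},\qquad S(x)\le\Big(1+\frac{x}{x_0}\Big)^{-\nu},\qquad \nu=\lambda_0x_0 . \tag{12}$$

It corresponds to heating according to $1/T=1/T_0-(k_B/E_s)\ln(1+x/x_0)$ until 274 °C is reached. With $\rho=\lambda_c/\lambda_0=0.1375$, integration of Eq. (4) shows that its damage does not exceed that of the locking layer if

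$$x_0\Big[\frac{1-\rho^{\gamma-1}}{\gamma-1}-\rho^{\gamma-1}(1-\rho)\Big]\le d\,(1-\rho^\gamma). \tag{13}$$

This holds for $\gamma=2$ with $x_0=14.5$ ML ($\nu=4.966$), and for $\gamma=3$ with $x_0=23$ ML ($\nu=7.877$). These ramps end after 12 and 20 nm.

A design for exponent $n$ remains valid for every $\gamma\ge n$. Indeed $c$ is then a convex function of $\lambda^n-\lambda_c^n$ that vanishes at zero, so

$$\frac{c(\lambda)}{c(\lambda_0)}\le\frac{\lambda^n-\lambda_c^n}{\lambda_0^n-\lambda_c^n}\qquad(\lambda_c\le\lambda\le\lambda_0). \tag{14}$$

The comparison needs only this inequality, and not the Arrhenius form itself.

We consider two processes, each with the same single anneal as the reference. In *process A* the ramp replaces the locking layer. The anneal is applied when $\int dx/h$ reaches $d/h(\lambda_0)$, or at the end of growth if that comes first. The damage is then no greater than in the reference, both before and after the anneal.

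In *process B* the reference locking layer and anneal are kept, and the ramp is started afterwards. This uses the resetting of the limiting thickness by annealing.<sup>13</sup> We assume that the annealed surface tolerates the equivalent of one more locking layer followed by the cap. Reference 8 found such a stack to be epitaxial without an intermediate anneal, at a lower growth rate.

By Theorem 3, both processes satisfy $P(x)\le C[1+(x-x_1)/x_0]^{-\nu}$ for $x\ge x_1$. Here $(x_1,C)=(0,1.54)$ for A, and $(x_1,C)=(11,\,1.54\times0.71^{11})$ for B. Integrating $\phi(P)\le\min(1,NP)$ gives, for $NC\ge1$,

$$W_N\le x_1+x_0\Big[\frac{\nu}{\nu-1}(NC)^{1/\nu}-1\Big]. \tag{15}$$

For the reference, Theorem 3 gives $P(x)\ge0.71^{11}\,0.954^{\,x-11}$ for $x\ge11$. To bound its $W_N$, note that $-\ln S(Y)$ is a unit exponential variable, and that the maximum of $N$ such variables has mean $H_N=\sum_{j=1}^N1/j$. Since $-\ln S(x)\le\lambda_0d+\lambda_c(x-d)$, we obtain

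$$W_N\ge d+(H_N-\lambda_0d)/\lambda_c . \tag{16}$$

Similarly $-\ln S(x)\le\lambda_0x$ gives $W_N\ge H_N/\lambda_0$ for every schedule with $\lambda\le\lambda_0$, whatever its damage. For $N=1000$ this limit is 2.97 nm. Table I collects the results.

TABLE I. Calculated bounds for a 1000-donor array, including the anneal. A displacement of 5 nm is taken as 37 ML.

| Process | Condition | Fraction beyond 5 nm | Probability that all donors stay within 5 nm | $W_{1000}$ (nm) |
|---|---|---|---|---|
| Locking layer, Ref. 8 | none | ≥ 6.7×10⁻³ | ≤ 0.12% | ≥ 12.2 |
| A, $x_0=14.5$ ML | $\gamma\ge2$ | ≤ 2.9×10⁻³ | ≥ 5% | ≤ 8.9 |
| A, $x_0=23$ ML | $\gamma\ge3$ | ≤ 8.1×10⁻⁴ | ≥ 44% | ≤ 6.0 |
| B, $x_0=14.5$ ML | $\gamma\ge2$ | ≤ 2.2×10⁻⁴ | ≥ 80% | ≤ 4.6 |
| B, $x_0=23$ ML | $\gamma\ge3$ | ≤ 9.3×10⁻⁵ | ≥ 91% | ≤ 4.1 |

For $\gamma\ge3$, process A halves the expected largest displacement at no cost in damage. It slightly broadens the core of the profile: the as-grown fraction in the first 8 ML falls from 93.5% to 88.7% or 90.5% for the two ramps. For arrays this large, much of the gain could also be had from a warmer and thicker locking layer, which approximates the plateau in Eq. (7).

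Process B is at least as good as the reference at every distance. The two have identical $P(x)$ for $x\le d$, and beyond $d$

$$\frac{P_{\rm ref}(x)}{P_B(x)}\ge e^{-\lambda_c(x-d)}\Big(1+\frac{x-d}{x_0}\Big)^{\nu}, \tag{17}$$

independently of $D$. The ratio is also never below 1, since $\lambda\ge\lambda_c$. For the two ramps it exceeds 48 and 110 at 5 nm, and 200 and 1600 at 10 nm (74 ML). Spending the same allowance on a second 11 ML locking layer would give $e^{(\lambda_0-\lambda_c)d}\approx26$ at both distances.

These figures are predictions, and they do not set a measured confinement record. The parameters were fitted to saturation-dosed layers, with uncertainties of up to 20% in the incorporation probabilities and 50% in $D$.<sup>8</sup> STM counting on very thin overlayers has indicated a weaker temperature dependence of segregation,<sup>5</sup> which would reduce the numerical gains but leave Theorems 1–3 intact. The model does not describe lateral motion, activation or mobility, although process B leaves the growth and anneal of the layer containing over 96% of the donors unchanged. The main assumptions to be tested are the additivity rule, inequality (14) and, for process B, the recovery of the surface during the anneal.

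In summary, we have determined the encapsulation schedule that minimizes the expected largest donor displacement at a given growth damage. For $E_h>E_s$ it is a continuous ramp that outperforms every stepped process. In the model calibrated in Ref. 8, grading the cap raises the probability that a 1000-donor array stays within 5 nm of its patterned plane from about 0.1% or less to at least 80%.

---

1. B. E. Kane, Nature **393**, 133 (1998).
2. M. Fuechsle *et al.*, Nat. Nanotechnol. **7**, 242 (2012).
3. B. Koiller, X. Hu, and S. Das Sarma, Phys. Rev. Lett. **88**, 027903 (2002).
4. L. Oberbeck, N. J. Curson, M. Y. Simmons, R. Brenner, A. R. Hamilton, S. R. Schofield, and R. G. Clark, Appl. Phys. Lett. **81**, 3197 (2002).
5. L. Oberbeck *et al.*, "Measurement of phosphorus segregation in silicon at the atomic-scale using STM," arXiv:cond-mat/0307495.
6. D. J. Eaglesham, H.-J. Gossmann, and M. Cerullo, Phys. Rev. Lett. **65**, 1227 (1990).
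7. J. G. Keizer, S. Koelling, P. M. Koenraad, and M. Y. Simmons, ACS Nano **9**, 12537 (2015).
8. X. Wang *et al.*, Nanoscale **10**, 4488 (2018); parameters from Table 1 of arXiv:1711.03612.
9. T. J. Z. Stock *et al.*, ACS Nano **14**, 3316 (2020).
10. R. Gunawan, M. Y. L. Jung, E. G. Seebauer, and R. D. Braatz, IFAC Proc. Vol. **37**(1), 547 (2004).
11. J. F. Nützel and G. Abstreiter, Phys. Rev. B **53**, 13551 (1996).
12. J. W. Cahn, Acta Metall. **4**, 572 (1956).
13. D. J. Eaglesham, J. Appl. Phys. **77**, 3597 (1995).
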